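\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\lie}{\mathfrak}
\newcommand{\Sm}{\Psi^{-\infty}_c}
\newcommand{\Cs}{\overline{\Psi^{-\infty}_c}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The product theorem for foliation $C^*$-algebras]{A short proof of the product theorem for foliation $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{58J40 (primary); 46L87, 53C12 (secondary)}
\keywords{Foliation algebras; longitudinal smoothing operators; H\"ormander's condition; approximate units}

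\begin{abstract}
Yuncken proved that if a locally homogeneous family of foliations $\cF_1,\ldots,\cF_r$ generates a foliation $\cF$, then any product of smoothing operators along $\cF_1,\ldots,\cF_r$ is a norm limit of smoothing operators along $\cF$. We give a simpler proof, in which a choice of approximate units replaces the study of critical sets. It needs no real-analyticity, no Sard's theorem and no analysis on Lie groups. It also shows that the homogeneity hypothesis is unnecessary for two foliations. For three foliations it cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Index theory on a foliated manifold is built on the algebra of operators which are smoothing along the leaves \cite{Connes}. The flag manifold of a complex semisimple group carries several natural foliations at once, given by its fibrations over the partial flag manifolds. Yuncken's construction of the $\gamma$ element for $\mathrm{SL}(3,\mathbb{C})$ \cite{Yuncken:BGG} depends on knowing how the corresponding algebras multiply. In \cite{Yuncken:foliations} he settled this question for all families of foliations that are locally modelled on coset foliations of a Lie group. Our aim is to give a simpler proof of his theorem.

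\bigskip

Let $\cX$ be a smooth manifold. For a foliation $\cF$ of $\cX$, we write $\Sm(\cF)$ for the algebra of compactly supported longitudinal smoothing operators on $L^2\cX$, and $\Cs(\cF)$ for its norm closure. The definition is recalled in Section~\ref{sec:smoothing}. We say that foliations $\cF_1,\ldots,\cF_r$ \emph{generate} the foliation $\cF$ if the vector fields tangent to the $\cF_j$, together with their iterated brackets, span $T_x\cF$ at every $x\in\cX$.

\begin{definition}
The family $\cF_1,\ldots,\cF_r$ is \emph{locally homogeneous} if there are a connected Lie group $\mathsf{G}$, Lie subalgebras $\lie{h}_1,\ldots,\lie{h}_r$ of its Lie algebra, and a covering of $\cX$ by charts with values in $\mathsf{G}$, in each of which $T\cF_j$ is the left-invariant distribution defined by $\lie{h}_j$ for every $j$.
\end{definition}

Such a family always generates a foliation (see Section~\ref{sec:homogeneous}).

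\begin{theorem}[Yuncken \cite{Yuncken:foliations}]
\label{thm:main}
If $\cF_1,\ldots,\cF_r$ is a locally homogeneous family and $\cF$ is the foliation it generates, then
\[
  \Cs(\cF_1)\cdots\Cs(\cF_r)\subseteq\Cs(\cF).
\]
\end{theorem}

In particular, under H\"ormander's condition $T\cF=T\cX$ these products are compact operators, since $\Sm(\cF)$ then consists of operators with smooth compactly supported kernels. We obtain Theorem~\ref{thm:main} by induction from the following statement, which assumes no homogeneity.

\begin{theorem}
\label{thm:two}
If two smooth foliations $\cF_1,\cF_2$ generate a foliation $\cF$, then
\[
  \Cs(\cF_1)\,\Cs(\cF_2)\subseteq\Cs(\cF).
\]
\end{theorem}

\bigskip

The proof in \cite{Yuncken:foliations}, outlined again in \cite[\S3.6]{Yuncken:HDR}, takes place on a Lie group. For a product $T$ of smoothing operators, it writes $(TT^*)^n$ as an integral over a long product of subgroups. The difficulty is the critical set of the multiplication map. One shows that the image of this map has positive measure, deduces from Sard's theorem and real-analyticity that the critical set is null, and removes that set at the cost of a small error in norm. The result must then be transferred from the group to $\cX$.

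We avoid the critical set altogether. Modulo $\Cs(\cF)$, the theorem says that the support projections of $\Cs(\cF_1)$ and $\Cs(\cF_2)$ are orthogonal. These projections are strong limits of averages over short flows, and the weights in the averages need not be centred at time zero. We are therefore free to concentrate them at a \emph{single regular point} of the composed flow, provided that such points exist near zero. The argument works directly on $\cX$. Its tools are the inverse function theorem, the definition of the Lie bracket by flows, and the Gelfand--Naimark theorem.

Several ingredients are borrowed, although we prove each of them. Lemma~\ref{lem:submersion} and Corollary~\ref{cor:multiplier} are versions of \cite[Lemma~3.2 and Corollary~3.3]{Yuncken:foliations}; for the general formalism of integrating out surplus variables, see \cite{AS,AMY}. Powers of $TT^*$ are used in \cite{Yuncken:foliations}, and earlier by Christ \cite{Christ} and by Christ, Nagel, Stein and Wainger \cite{CNSW}. The last paper proves Sobolev estimates for local averaging operators under a bracket condition, a quantitative counterpart of the case $T\cF=T\cX$ of Theorem~\ref{thm:two}. Lemma~\ref{lem:regular} is a uniform form of a familiar fact of control theory \cite{Krener,Sussmann}, and its use of transported vector fields follows Sussmann. Our contribution is the use of off-centre approximate units in Section~\ref{sec:products}.

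\bigskip

Section~\ref{sec:smoothing} recalls the operators, and Section~\ref{sec:regular} finds the regular points. Theorem~\ref{thm:two} is proved in Section~\ref{sec:products}. Section~\ref{sec:homogeneous} deduces Theorem~\ref{thm:main} and shows by an example that Theorem~\ref{thm:two} does not extend to three arbitrary foliations.

\subsection{Notation}

The space $L^2\cX$ is formed with a fixed smooth positive density, and functions act on it by multiplication. For a compactly supported vector field $X$, we write $e^X$ for its time-one flow. The pullback of a vector field $Y$ by a diffeomorphism $g$ is $g^*Y$. Thus
\begin{equation}
\label{eq:flows}
  \frac{d}{ds}\Big|_{s=0} g^{-1}e^{sY}g\,(x)=(g^*Y)(x),
  \qquad
  \frac{d}{ds}\Big|_{s=0}(e^{sX})^*Y=[X,Y].
\end{equation}

\section{Longitudinal smoothing operators}
\label{sec:smoothing}

Given a path in a leaf of $\cF$, choose foliation coordinates $(p,y)$ near its initial point and $(q,y)$ near its endpoint, with the transverse coordinates $y$ identified by the holonomy along the path. A smooth compactly supported function $k(p,q,y)$ defines an operator
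\begin{equation}
\label{eq:kernel}
  Ku(p,y)=\int k(p,q,y)\,u(q,y)\,dq,
\end{equation}
where $Ku$ is extended by zero outside the first chart. The space $\Sm(\cF)$ is the linear span of these operators. This is the definition of \cite[\S2]{Yuncken:foliations} written in coordinates: the triples $(p,q,y)$ are the standard charts of the holonomy groupoid $\cG$, and $C_c^\infty(\cG)$ is spanned by the smooth functions compactly supported in such charts, whether or not $\cG$ is Hausdorff \cite{Connes}.

By the Cauchy--Schwarz inequality, the operators \eqref{eq:kernel} are bounded. Their span is closed under adjoints (reverse the path). It is also closed under composition on the left with a smooth function or a vector field tangent to $\cF$ (apply it to $k$).

\begin{definition}
Let $\Omega\subseteq\cX\times\RR^m$ be open. A smooth map $\phi:\Omega\to\cX$ is \emph{$\cF$-leafwise} if $x$ is joined to $\phi(x,t)$ by a path in a leaf of $\cF$ which, locally on $\Omega$, can be chosen continuously in $(x,t)$. A point $(x,t)$ is \emph{$\cF$-regular} if $D_t\phi(x,t)$ maps $\RR^m$ onto $T_{\phi(x,t)}\cF$.
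\end{definition}

The regular points form an open set.

\begin{lemma}
\label{lem:submersion}
Let $\phi$ be $\cF$-leafwise, and let $a\in C_c^\infty(\Omega)$ be supported on $\cF$-regular points. Then the operator
\begin{equation}
\label{eq:average}
  Au(x)=\int a(x,t)\,u(\phi(x,t))\,dt
\end{equation}
belongs to $\Sm(\cF)$.
\end{lemma}

\begin{proof}
By a partition of unity, we may suppose that $a$ is supported near one regular point. Take coordinates $(p,y)$ and $(q,y)$ at the ends of the corresponding path. Nearby paths pass through the same chain of foliation charts, so $\phi(p,y,t)=(q(p,y,t),y)$. Regularity says that $\partial q/\partial t$ is onto. Hence $(p,y,t)\mapsto(p,y,q,t')$ is a local change of coordinates for a suitable subset $t'$ of the variables $t$. Making this change and integrating out $t'$ gives \eqref{eq:kernel}.
\end{proof}

\begin{corollary}
\label{cor:multiplier}
If $\cE$ is a foliation with $T\cE\subseteq T\cF$, then $\Sm(\cE)\,\Sm(\cF)$ and $\Sm(\cF)\,\Sm(\cE)$ are contained in $\Sm(\cF)$.
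\end{corollary}

\begin{proof}
An operator \eqref{eq:kernel} has the form \eqref{eq:average} with $t=q$, and every point is regular. Take such operators for $\cE$ and $\cF$, with data $(a,\phi)$ and $(a',\phi')$. Their product has the form \eqref{eq:average}, with amplitude $a(x,t)\,a'(\phi(x,t),t')$ and map $\phi'(\phi(x,t),t')$. This map is $\cF$-leafwise, by concatenation of paths, and the variable $t'$ alone makes every point $\cF$-regular. Lemma~\ref{lem:submersion} gives the first inclusion, and taking adjoints gives the second.
\end{proof}

The case $\cE=\cF$ confirms that $\Cs(\cF)$ is a $C^*$-algebra.

\section{Regular points of composed flows}
\label{sec:regular}

In this section and the next, $\cF_1$ and $\cF_2$ generate $\cF$. If $V_j$ is a finite-dimensional space of compactly supported vector fields tangent to $\cF_j$, then
\begin{equation}
\label{eq:Phi}
  \Phi(x,t)=e^{t_{2n}}\cdots e^{t_2}e^{t_1}(x),
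  \qquad t=(t_1,\ldots,t_{2n})\in(V_1\times V_2)^n,
\end{equation}
is an $\cF$-leafwise map.

\begin{lemma}
\label{lem:regular}
Let $C\subseteq\cX$ be compact. One can choose $V_1$, $V_2$ and $n\geq1$ so that $V_j$ spans $T\cF_j$ at each point of $C$, and there are points $t\in(V_1\times V_2)^n$, arbitrarily close to $0$, such that $(x,t)$ is $\cF$-regular for $\Phi$ for all $x\in C$.
\end{lemma}

\begin{proof}
By the Jacobi identity and compactness, $T\cF$ is spanned over $C$ by finitely many brackets
\[
  Z=[X_1,[X_2,\ldots,[X_k,Y]\ldots]]\qquad(k\geq0),
\]
each entry of which is compactly supported and tangent to $\cF_1$ or $\cF_2$. Choose $V_j$ spanning $T\cF_j$ over $C$, and large enough that $V_1\cup V_2$ contains all the entries.

For such a bracket, put $g_s=e^{s_kX_k}\cdots e^{s_1X_1}$. By \eqref{eq:flows}, $Z$ is the mixed derivative $\partial_{s_1}\cdots\partial_{s_k}(g_s^*Y)$ at $s=0$. It is therefore the uniform limit on $C$, as $\epsilon\to0$, of the difference quotients
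\[
  \epsilon^{-k}\sum_{\sigma\in\{0,1\}^k}(-1)^{k-|\sigma|}\,g_{\epsilon\sigma}^*Y .
\]
List the fields $g_{\epsilon\sigma}^*Y$, for all our brackets and all $\sigma$, as $h_1^*Y_1,\ldots,h_N^*Y_N$. They are tangent to $\cF$, so for all small $\epsilon>0$ they span $T\cF$ over $C$.

For $\tau\in\RR^N$, consider
\[
  \psi_\tau=\big(h_N^{-1}e^{\tau_NY_N}h_N\big)\cdots\big(h_1^{-1}e^{\tau_1Y_1}h_1\big).
\]
Then $\psi_0$ is the identity, and by \eqref{eq:flows} the partial derivatives of $\tau\mapsto\psi_\tau(x)$ at $0$ are the vectors $(h_i^*Y_i)(x)$. Write each $h_i^{\pm1}$ as a product of flows, and insert factors $e^0$ so that $V_1$ and $V_2$ alternate. This gives $\psi_\tau=\Phi(\,\cdot\,,t(\epsilon,\tau))$, where $n\geq1$ is independent of $\epsilon$ and $t(\epsilon,\tau)$ is linear in $(\epsilon,\tau)$. By the chain rule, $(x,t(\epsilon,0))$ is regular for all $x\in C$ and all small $\epsilon>0$. Finally, $t(\epsilon,0)\to0$ as $\epsilon\to0$.
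\end{proof}

\section{Products of longitudinal smoothing operators}
\label{sec:products}

The next lemma allows us to test the theorem on approximate units of our own choosing. The element $f$ will be a cutoff function; when $\cX$ is compact one can take $f=1$. We put $j(i)=1$ for odd $i$ and $j(i)=2$ for even $i$.

\begin{lemma}
\label{lem:projections}
Let $B$ be a $C^*$-algebra with $C^*$-subalgebras $A_1,A_2$ and a closed two-sided ideal $J$. Let $f=f^*\in B$ satisfy $fA_j\subseteq A_j$ for $j=1,2$, and let $n\geq1$. Suppose that for $i=1,\ldots,2n$ there is a bounded sequence $(E_{i,\nu})_\nu$ in $A_{j(i)}$ such that
\begin{enumerate}
\item $E_{i,\nu}K\to fK$ as $\nu\to\infty$, for every $K\in A_{j(i)}$;
\item $E_{1,\nu}E_{2,\nu}\cdots E_{2n,\nu}\in J$ for every $\nu$.
\end{enumerate}
Then $A_1fA_2\subseteq J$.
\end{lemma}

\begin{proof}
Representing $B/J$ faithfully, we obtain a $*$-representation $\pi$ of $B$ on a Hilbert space $H$ with kernel $J$. Let $P_j$ be the projection onto the closed span of $\pi(A_j)H$, so that $\pi(K)=P_j\pi(K)=\pi(K)P_j$ for $K\in A_j$. The self-adjoint operator $F=\pi(f)$ preserves $P_jH$, and so commutes with $P_j$.

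By (1) and boundedness, $\pi(E_{i,\nu})\to F$ pointwise on $P_{j(i)}H$. On the orthogonal complement, $\pi(E_{i,\nu})$ vanishes. Thus $\pi(E_{i,\nu})\to FP_{j(i)}$ strongly. Multiplication is strongly continuous on bounded sets, so (2) gives
\[
  F^{2n}(P_1P_2)^n=0 .
\]
Put $T=P_1FP_2$. Then $(TT^*)^n=F^{2n}(P_1P_2)^nP_1=0$, and hence $T=0$. For $K_j\in A_j$ we conclude that $\pi(K_1fK_2)=\pi(K_1)\,T\,\pi(K_2)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Put $A_j=\Cs(\cF_j)$ and $J=\Cs(\cF)$. Every $K\in\Sm(\cF_2)$ satisfies $K=fK$ for some real $f\in C_c^\infty(\cX)$. By density, it suffices to fix such an $f$ and prove that $A_1fA_2\subseteq J$. Let $B$ be the $C^*$-algebra generated by $f$, $A_1$, $A_2$ and $J$. By Section~\ref{sec:smoothing}, $J$ is an ideal of $B$ and $fA_j\subseteq A_j$. Apply Lemma~\ref{lem:regular} to $C=\supp f$, and give each $V_j$ a Euclidean norm. It remains to construct the sequences of Lemma~\ref{lem:projections}.

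\smallskip
\emph{Approximate units.} Let $\kappa\geq0$ be any smooth function on $V_j$ of integral $1$, supported in the ball $|X|\leq\delta\leq1$, and set
\[
  E_\kappa u(x)=f(x)\int_{V_j}\kappa(X)\,u(e^Xx)\,dX .
\]
The derivative of $X\mapsto e^Xx$ at $0$ is $X\mapsto X(x)$, which is onto $T_x\cF_j$ for $x\in C$. So Lemma~\ref{lem:submersion} gives $E_\kappa\in A_j$ once $\delta$ is small.

The operators $U_Xu=u\circ e^X$ with $|X|\leq1$ are uniformly bounded on $L^2\cX$, by change of variables. Hence so are the $E_\kappa$. For $K\in\Sm(\cF_j)$, the fundamental theorem of calculus gives
\[
  U_XK-K=\int_0^1U_{sX}\,XK\,ds .
\]
The operator $XK$ lies in $\Sm(\cF_j)$, so it is bounded, and it depends linearly on $X\in V_j$. Averaging against $\kappa$, we get
\begin{equation}
\label{eq:unit}
  \|E_\kappa K-fK\|\leq c_K\,\delta ,
\end{equation}
with $c_K$ independent of $\kappa$ and $\delta$.

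\smallskip
\emph{Choice of weights.} Given a large integer $\nu$, Lemma~\ref{lem:regular} provides a point $t^\nu$, with $|t_i^\nu|<1/\nu$ for all $i$, such that $C\times\{t^\nu\}$ consists of $\cF$-regular points of $\Phi$. Regularity is an open condition and $C$ is compact. We can therefore choose weights $\kappa_i$ on $V_{j(i)}$ as above, with $\delta=1/\nu$, supported so close to $t_i^\nu$ that all points of $C\times\prod_i\supp\kappa_i$ are $\cF$-regular. Put $E_{i,\nu}=E_{\kappa_i}$.

Condition (1) of Lemma~\ref{lem:projections} follows from \eqref{eq:unit}, uniform boundedness and density. For condition (2), we compute
\[
  E_{1,\nu}\cdots E_{2n,\nu}\,u(x)
  =\int\Big(\prod_{i=1}^{2n}\kappa_i(t_i)\,f(e^{t_{i-1}}\cdots e^{t_1}x)\Big)\,u(\Phi(x,t))\,dt ,
\]
where the factor for $i=1$ is $\kappa_1(t_1)f(x)$. The amplitude is smooth and supported in $C\times\prod_i\supp\kappa_i$, so this operator lies in $J$ by Lemma~\ref{lem:submersion}.
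\end{proof}

\section{Locally homogeneous families}
\label{sec:homogeneous}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $1\leq k\leq r$, let $\lie{h}_{(k)}$ be the Lie algebra generated by $\lie{h}_1,\ldots,\lie{h}_k$. In each chart, the left-invariant distribution defined by $\lie{h}_{(k)}$ is involutive and contains $T\cF_1,\ldots,T\cF_k$. It is spanned by the left-invariant fields from $\lie{h}_1,\ldots,\lie{h}_k$ and their iterated brackets. Hence $\cF_1,\ldots,\cF_k$ generate a foliation $\cF_{(k)}$ of $\cX$, with $\cF_{(1)}=\cF_1$ and $\cF_{(r)}=\cF$. For $k\geq2$, the pair $\cF_{(k-1)},\cF_k$ generates $\cF_{(k)}$, so Theorem~\ref{thm:two} gives
\[
  \Cs(\cF_{(k-1)})\,\Cs(\cF_k)\subseteq\Cs(\cF_{(k)}).
\]
The theorem follows by induction on $k$.
\end{proof}

Homogeneity served only to ensure that each initial segment $\cF_1,\ldots,\cF_k$ generates a foliation, so the conclusion holds under this weaker hypothesis. It is not enough that the whole family should generate one.

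\begin{example}
Let $\alpha,\beta\in C^\infty(\RR)$ be real functions with zero sets $(-\infty,-1]$ and $[1,\infty)$ respectively. On $\RR^2$, with coordinates $(p,y)$, let $\cF_1,\cF_2,\cF_3$ be the foliations tangent to
\[
  \partial_p+\alpha(p)\,\partial_y,\qquad \partial_p,\qquad \partial_p+\beta(p)\,\partial_y .
\]
These fields span the tangent plane at every point. Choose real functions $\xi\in C_c^\infty(-\infty,-1)$ and $\eta\in C_c^\infty(1,\infty)$ of $L^2$-norm $1$, and a nonzero $g\in C_c^\infty(\RR)$. The kernels
\[
  \xi(p)\xi(q)g(y),\qquad \xi(p)\eta(q)g(y),\qquad \eta(p)\eta(q)g(y)
\]
define operators $K_j\in\Sm(\cF_j)$ by \eqref{eq:kernel}, because the leaves of $\cF_1$ are horizontal for $p<-1$ and those of $\cF_3$ are horizontal for $p>1$. The product $K_1K_2K_3$ is the tensor product of a rank-one operator with multiplication by $g^3$ on $L^2(\RR)$. It is not compact.
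\end{example}

\begin{thebibliography}{CNSW99}

\bibitem[AMY19]{AMY}
I.~Androulidakis, O.~Mohsen and R.~Yuncken,
\emph{The convolution algebra of Schwartz kernels along a singular foliation},
arXiv:1910.02623.

\bibitem[AS09]{AS}
I.~Androulidakis and G.~Skandalis,
\emph{The holonomy groupoid of a singular foliation},
J. Reine Angew. Math. \textbf{626} (2009), 1--37.

\bibitem[Chr85]{Christ}
M.~Christ,
\emph{Hilbert transforms along curves. I. Nilpotent groups},
Ann. of Math. (2) \textbf{122} (1985), 575--596.

\bibitem[CNSW99]{CNSW}
M.~Christ, A.~Nagel, E.~M.~Stein and S.~Wainger,
\emph{Singular and maximal Radon transforms: analysis and geometry},
Ann. of Math. (2) \textbf{150} (1999), 489--577.

\bibitem[Con82]{Connes}
A.~Connes,
\emph{A survey of foliations and operator algebras},
Proc. Sympos. Pure Math. \textbf{38}, Part~1, Amer. Math. Soc., 1982, 521--628.

\bibitem[Kre74]{Krener}
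A.~J.~Krener,
\emph{A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems},
SIAM J. Control \textbf{12} (1974), 43--52.

\bibitem[Sus73]{Sussmann}
H.~J.~Sussmann,
\emph{Orbits of families of vector fields and integrability of distributions},
Trans. Amer. Math. Soc. \textbf{180} (1973), 171--188.

\bibitem[Yun10]{Yuncken:foliations}
R.~Yuncken,
\emph{Foliation $C^*$-algebras on multiply fibred manifolds},
arXiv:1012.2023.

\bibitem[Yun11]{Yuncken:BGG}
R.~Yuncken,
\emph{The Bernstein--Gelfand--Gelfand complex and Kasparov theory for $\mathrm{SL}(3,\mathbb{C})$},
Adv. Math. \textbf{226} (2011), 1474--1512.

\bibitem[Yun18]{Yuncken:HDR}
R.~Yuncken,
\emph{On pseudodifferential operators on filtered and multifiltered manifolds},
Habilitation thesis, Universit\'e Clermont Auvergne, 2018, arXiv:1810.10272.

\end{thebibliography}

\end{document}
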